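\documentclass{amsart}
\usepackage{amssymb,fullpage,booktabs,tabularx}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\DeclareMathOperator{\Vis}{Vis}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Br}{Br}
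\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\V{{\mathcal{V}}}
\def\E{{\mathcal{E}}}

\begin{document}
\title{Visibility in rank zero and a conjecture of Stein}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Stein's conjecture on the visibility of Mordell--Weil groups: for every abelian variety $A$ over a number field $K$ and every $m\ge1$, there is an exact sequence $0\to C\to B\to A\to0$ with $C$ of rank zero whose connecting map embeds $A(K)/mA(K)$ in $\Sha(C)$. We then determine which groups are visible in the sense of Mazur: every finite subgroup of $H^1(K,A)$ is exactly the subgroup visible in some abelian variety $B\supset A$, and $B/A$ can be taken to have rank zero. More generally, every finite Galois module embeds in an abelian variety of rank zero so that a prescribed finite group of cohomology classes lands in $\Sha$, with prescribed kernel. The results are unconditional. The varieties are built from twists by cyclic characters ramified at one tame prime.
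\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background to visibility}

Let $K$ be a number field. An exact sequence $0\to A\to B\to C\to 0$ of abelian varieties over $K$ turns rational points of $C$ into torsors under $A$, by sending a point to the fiber above it. The torsors that arise make up the \textsf{visible subgroup}
\[
\Vis_BH^1(K,A):=\ker\left(H^1(K,A)\to H^1(K,B)\right)=\operatorname{im}\left(C(K)\to H^1(K,A)\right),
\]
which is finite by the Mordell--Weil theorem. Mazur \cite{Mazur} proposed to account for the Shafarevich--Tate group $\Sha(A)$ in this way, through the Mordell--Weil groups of other abelian varieties. Following his suggestion, Banwait, Caro and Chidambaram \cite{BCC} study the \textsf{visibility category} $\V(A/K,\sigma)$ of all $B\supset A$ in which a given $\sigma\in\Sha(A)$ is visible, and the category $\V(A/K,n)$ of those in which all of $\Sha(A)[n]$ is visible. The morphisms are the embeddings that restrict to the identity on $A$.

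Stein \cite{Stein07} read the same sequence in the other direction, and asked whether every Mordell--Weil group can be seen inside a Shafarevich--Tate group. Making a class visible is easy, by restriction of scalars. The difficulty in both directions is to bound the rank of the auxiliary variety, since unforeseen points make unforeseen classes visible. Table~\ref{tab:lit} lists the work closest to this paper.

\begin{table}[htbp]
\centering
\caption{Earlier work on visibility and on twists of rank zero}
\label{tab:lit}
\begin{tabularx}{\textwidth}{l X}
\toprule
\textbf{Authors (year)} & \textbf{Summary of work}\\
\midrule
Cremona--Mazur (2000) \cite{CM} & Every torsor under an elliptic curve is visible somewhere\\
\addlinespace
Agashe--Stein (2002) \cite{AS} & The same for abelian varieties, by restriction of scalars\\
\addlinespace
Stein (2004) \cite{Stein04} & $E(\Q)/pE(\Q)$ embeds in $\Sha$ of a twist of order $p$, under hypotheses that include the nonvanishing of a twisted $L$-value\\
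\addlinespace
Stein (2007) \cite{Stein07} & Conjecture~\ref{conj:stein}, with partial results and data\\
\addlinespace
Mazur--Rubin (2018) \cite{MR} & Cyclic $p$-power twists of rank zero for a positive density of primes $p$, when $A$ is simple with all endomorphisms defined over $K$\\
\addlinespace
Banwait--Caro--Chidambaram (2026) \cite{BCC} & An abelian surface visualizing one nonzero element of $\Sha(E)[2]$ and not the other two\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Some fundamental questions about what can be made visible}

Call an abelian variety over $\Q$ \textsf{modular} if it is a quotient of some $J_1(N)$. In our notation, Stein's conjecture is the following.

\begin{conjecture}[Stein \cite{Stein07}]\label{conj:stein}
For every abelian variety $A/K$ and every integer $m\geq1$ there is an exact sequence $0\to C\to B\to A\to0$ of abelian varieties over $K$ such that
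\begin{enumerate}
\item the image of $B(K)$ is contained in $mA(K)$;
\item if $K=\Q$ and $A$ is modular, then $B$ is modular;
\item $C$ has rank zero;
\item the connecting map $A(K)\to H^1(K,C)$ takes values in $\Sha(C)$.
\end{enumerate}
\end{conjecture}

Mazur noticed that a variety visualizing one element of $\Sha$ tends to visualize others as well. This led to the question, answered in \cite{BCC} by one example, of whether $\V(A/K,\sigma)$ and $\V(A/K,n)$ can differ. Its general form is as follows.

\begin{question}\label{q:which}
Which subgroups of $H^1(K,A)$ are of the form $\Vis_BH^1(K,A)$? Does visualizing a class force other classes to be visible, or force the rank to grow?
\end{question}

When two abelian varieties share a finite Galois module $M$, a class in $H^1(K,M)$ may come from a point on one of them and give an element of $\Sha$ on the other. Both problems above concern the limits of this exchange.

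\begin{question}\label{q:module}
As $C$ ranges over the abelian varieties containing $M$, what constrains the classes of $H^1(K,M)$ that die in $H^1(K,C)$, and those that land in $\Sha(C)$?
\end{question}

\subsection{Answers to the fundamental questions}

We prove Stein's conjecture, in a form that applies to the whole Selmer group $\Sel_m(A)\subset H^1(K,A[m])$.

\begin{theorem}\label{thm:stein}
Let $A$ be an abelian variety over a number field $K$, and let $m\ge1$.
\begin{enumerate}
\item There are an abelian variety $C/K$ of rank zero and a Galois-equivariant embedding $A[m]\hookrightarrow C$ that induces an injection $\Sel_m(A)\hookrightarrow\Sha(C)$. If $m$ is a power of a prime $p$, then $C$ can be chosen with $\Sha(C)[p^\infty]$ finite.
\item Conjecture~\ref{conj:stein} holds with this $C$, and the image of $B(K)$ is equal to $mA(K)$.
\end{enumerate}
\end{theorem}

There is no hypothesis on the endomorphisms, reduction or Galois image of $A$, the integer $m$ may be even, and $\Sha(A)$ is not assumed finite.

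The answer to Question~\ref{q:which} is that finiteness is the only restriction.

\begin{theorem}\label{thm:exact}
Let $A/K$ be an abelian variety and $H\subset H^1(K,A)$ a finite subgroup. There is an abelian variety $B\supset A$ over $K$ such that $\Vis_BH^1(K,A)=H$ and $B/A$ has rank zero.
\end{theorem}

In particular every element of $\Sha(A)$ is explained by a \emph{finite} Mordell--Weil group. For the visibility categories this gives the following.

\begin{corollary}\label{cor:cat}
Let $\sigma\in\Sha(A)$ have order $n$. Then $\V(A/K,\sigma)$ has a minimal object, of the same rank as $A$, in which only the multiples of $\sigma$ are visible. Hence $\V(A/K,\sigma)=\V(A/K,n)$ if and only if $\sigma$ generates $\Sha(A)[n]$.
\end{corollary}

Theorem~\ref{thm:exact} is deduced from our answer to Question~\ref{q:module}.

\begin{theorem}\label{thm:module}
Let $M$ be a finite Galois module over $K$, and let $H_0\subset H_1\subset H^1(K,M)$ be finite subgroups. There are an abelian variety $C/K$ of rank zero and a Galois-equivariant embedding $M\hookrightarrow C$ such that the map $H^1(K,M)\to H^1(K,C)$ has kernel $H_0$ and sends $H_1$ into $\Sha(C)$. If $M$ is a $p$-group, then $C$ can be chosen with $\Sha(C)[p^\infty]$ finite.
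\end{theorem}

Most of the work lies in Theorem~\ref{thm:stein}(1). As in \cite{Stein04,MR}, the variety $C$ is made from cyclic twists of $A$. Mazur and Rubin prove that a twist has rank zero by making its residual Selmer group vanish. That route is closed here, because $\Sel_m(A)$ has to survive in the twist. The proof has three ingredients instead.

\begin{itemize}
\item We twist by a character of large $p$-power order, ramified at one prime whose Frobenius is chosen to make a tame height pairing, of the kind introduced by Mazur and Tate \cite{MT}, nondegenerate. This device appears, for a two-dimensional Selmer group of an elliptic curve and ring class characters, in OpenAI's work on the $p$-converse theorem \cite{OA}; see the exposition of Burungale and Tian \cite[\S1.2.2]{BT}. We develop it for arbitrary abelian varieties and Selmer ranks, and use no result of those papers.
\item In general the pairing has symmetries that could force it to degenerate. A preliminary twist removes this problem by leaving no self-dual constituent in the Tate module.
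\item Nondegeneracy bounds the number of layers of the cyclic extension in which the Selmer corank grows. Any $k$ of the remaining layers can be glued into a variety containing $A[p^k]$.
\end{itemize}

\begin{remark}
We obtain no useful bound on the dimensions of these varieties, so the results say nothing about the visibility dimension. We also do not prove that the whole of $\Sha(C)$ is finite.
\end{remark}

Section~\ref{sec:prelims} recalls the standard results we need and constructs the twists. The Frobenius element is chosen in Section~\ref{sec:frob} and used in Section~\ref{sec:layers} to produce twists with finite Selmer group. Theorem~\ref{thm:stein} is proved in Section~\ref{sec:stein}, and the remaining results in Section~\ref{sec:exact}.

\section{Preliminaries}\label{sec:prelims}

Throughout Sections~\ref{sec:prelims}--\ref{sec:layers}, $A$ is a nonzero abelian variety over $K$, $p$ is a prime, and $m=p^k$ with $k\ge1$. Put $T=T_pA$, $V=T\otimes\Q_p$ and $W=V/T=A[p^\infty]$. We write $G_K$ for the absolute Galois group, $G_v$ for a decomposition group at $v$, $\rho$ for the representation on $V$, and $\epsilon$ for the $p$-adic cyclotomic character. Cochains are continuous. For $1$-cochains our conventions are
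\[
dz(g,g')=gz(g')-z(gg')+z(g),\qquad (x\cup y)(g,g')=\langle x(g),gy(g')\rangle .
\]

\subsection{Selmer groups}

A class in $H^1(K_v,A[p^n])$ or $H^1(K_v,W)$ is \textsf{Kummer} if it dies in $H^1(K_v,A)$. The groups $\Sel_{p^n}(A)$ and $\Sel_{p^\infty}(A)$ consist of the global classes that are Kummer at every place. The group $\Sel_{p^\infty}(A)$ is finite if and only if $A(K)$ and $\Sha(A)[p^\infty]$ are both finite, and this property is invariant under isogeny.

Fix a polarization of $A$. It gives a Weil pairing $\langle\ ,\ \rangle:T\times T\to\Z_p(1)$, which is perfect on $V$, and hence a pairing $W\times T\to\mu_{p^\infty}$. We use the following local facts \cite[I.3]{Milne}. The cup product of two Kummer classes is zero. If $v\nmid p$ is a finite place of good reduction, then the Kummer classes in $H^1(K_v,A[p^n])$ are the unramified ones, and
\begin{equation}\label{eq:local}
\#H^1(K_v,A)[p^\infty]=\#A(K_v)[p^\infty].
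\end{equation}

Put $\mathfrak S=\varprojlim\Sel_{p^n}(A)\subset H^1(K,T)$. Then $\mathfrak S\otimes\Q_p/\Z_p$ is the maximal divisible subgroup of $\Sel_{p^\infty}(A)$, and $\mathfrak S\otimes\Q_p$ is the Bloch--Kato Selmer group $H^1_f(K,V)$ \cite[Example 3.11]{BK}.

\subsection{The Galois representation}

We need three theorems about $\rho$.
\begin{itemize}
\item (Faltings \cite{Faltings}) $V$ is semisimple, and $\End_{G_K}(V)=\End_K(A)\otimes\Q_p$.
\item (Bogomolov \cite{Bogomolov}) $\rho(G_K)$ contains an open subgroup of the homotheties $\Z_p^\times$.
\item (Sen \cite{Sen}) If $\mathfrak g$ is the Lie algebra of $\rho(G_K)$, then $\mathfrak g\otimes\C_p$ contains the Hodge--Tate operator $\Theta$ at a place above $p$. Its eigenvalues are $0$ and $1$, each with multiplicity $\dim A$.
\end{itemize}

Let $\E/\Q_p$ be a finite extension such that $V_\E=V\otimes\E$ is a sum of absolutely irreducible representations, which we call the \textsf{constituents} of $V$. If $U$ is a constituent, so is $U^*=\Hom(U,\E(1))$. We say that $U$ is \textsf{self-dual} if $U\cong U^*$.

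\begin{lemma}\label{lem:dim}
Every constituent $U$ satisfies $\dim H^1_f(K,U)=\dim H^1_f(K,U^*)$.
\end{lemma}

\begin{proof}
Neither $U$ nor $U^*$ has nonzero invariants. By the Poitou--Tate formula \cite[II.2.2]{FPR}, the difference of the two dimensions is therefore
\begin{equation}\label{eq:PT}
\sum_{v\mid p}\dim_\E D_{\mathrm{dR},v}(U)/\mathrm{Fil}^0-\sum_{v\mid\infty}\dim_\E U^{G_v}.
\end{equation}
Put $H^+=\bigoplus_{v\mid\infty}H_1(A(\overline K_v),\Q)^{G_v}$. There are isomorphisms of $\End_K(A)$-modules
\[
\bigoplus_{v\mid p}D_{\mathrm{dR},v}(V)/\mathrm{Fil}^0\cong\Lie(A)\otimes_\Q\Q_p,\qquad
\bigoplus_{v\mid\infty}V^{G_v}\cong H^+\otimes\Q_p,\qquad
H^+\otimes\R\cong\Lie(A)\otimes_\Q\R ,
\]
the last by complex uniformization. The last one implies that $H^+\cong\Lie(A)$ as modules over the semisimple algebra $\End_K(A)\otimes\Q$. So the two direct sums are isomorphic. By Faltings, $U$ is cut out of $V_\E$ by an idempotent of $\End_K(A)\otimes\E$. Applying this idempotent shows that \eqref{eq:PT} vanishes.
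\end{proof}

\subsection{Cyclic twists}\label{subsec:twists}

Let $\chi:G_K\to\Z/p^N\Z$ be a surjective homomorphism, and let $I\subset\{1,\dots,N\}$ be nonempty. With $\Phi_{p^i}$ the cyclotomic polynomials, put
\[
h_I=\prod_{i\in I}\Phi_{p^i}(t),\qquad \Lambda_I=\Z[t]/(h_I),\qquad\text{so that}\quad h_I(1)=p^{\#I}.
\]
The \textsf{twist} $A_I=\Lambda_I\otimes A$ is the abelian variety over $K$ with $A_I(\overline K)=\Lambda_I\otimes A(\overline K)$, on which $g\in G_K$ acts as $t^{\chi(g)}\otimes g$; see \cite{MRS}. Multiplication by $t$ is a $K$-endomorphism, and $A_I$ is isogenous to $\prod_{i\in I}A_{\{i\}}$ compatibly with $t$.

Write $h_I=p^{\#I}+(t-1)h_I^\flat$, and let $\ell:\Lambda_I\to\Z$ take the last coordinate in the basis $1,t,\dots,t^{\deg h_I-1}$. Then $\ell(h_I^\flat)=1$. We obtain homomorphisms
\[
\iota:A\to A_I,\quad P\mapsto h_I^\flat\otimes P,\qquad\qquad \ell:A_I\to A,\qquad \ell\circ\iota=1,
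\]
defined over every extension of $K$ on which $\chi$ becomes trivial.

Since $\Lambda_I/(t-1)\cong\Z/p^{\#I}\Z$, the endomorphism $t-1$ is an isogeny of degree $\#A[p^{\#I}]$. Since $(t-1)h_I^\flat=-p^{\#I}$ in $\Lambda_I$, it kills $\iota(A[p^{\#I}])$. Thus $\iota$ restricts to an isomorphism
\begin{equation}\label{eq:iota}
\iota:A[p^{\#I}]\xrightarrow{\ \sim\ }A_I[t-1].
\end{equation}
It is $G_K$-equivariant because $t$ acts trivially on the target.

\subsection{Auxiliary lemmas on tame characters}\label{subsec:aux}

Fix a finite set $S$ of places that contains the archimedean places, those above $p$ and those of bad reduction for $A$, and is so large that the ring $\mathcal O_S$ of $S$-integers has trivial class group. Let $K_S$ be the maximal extension of $K$ unramified outside $S$, and put $G_S=\Gal(K_S/K)$. Let $F\subset K_S$ be a finite Galois extension of $K$ over which every class in $\Sel_m(A)$ restricts to zero. Finally put
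\[
K_N=K\bigl(\mu_{p^N},(\mathcal O_S^\times)^{1/p^N}\bigr),\qquad K_\infty=\bigcup_NK_N\subset K_S .
\]

\begin{definition}
A homomorphism $\chi:G_K\to\Z/p^N\Z$ is \textsf{adapted} to $(A,m)$ if it is trivial on $G_v$ for all $v\in S$, and there is a prime $q\notin S$, split completely in $F$, such that $\chi$ is unramified outside $q$ and surjective on the inertia group at $q$.
\end{definition}

\begin{lemma}\label{lem:cft}
If $q\notin S$ splits completely in $FK_N$, then there is an adapted $\chi:G_K\to\Z/p^N\Z$ ramified at $q$.
\end{lemma}

\begin{proof}
Let $k_q$ be the residue field. Consider the maximal abelian extension of $K$ that is split at $S$, tame at $q$ and unramified elsewhere. As $\mathcal O_S$ has trivial class group, class field theory identifies its Galois group with $k_q^\times/\operatorname{im}\mathcal O_S^\times$, and this is also the inertia group at $q$. By hypothesis $p^N$ divides $\#k_q^\times$, and all $S$-units are $p^N$-th powers in $k_q$. So the group surjects onto $\Z/p^N\Z$.
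\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\chi$ be adapted to $(A,m)$, and let $\#I=k$. Then \eqref{eq:iota} induces an injection $\Sel_m(A)\to\Sel_m(A_I)$. If $A_I(K)$ is finite, then $\Sel_m(A)\to\Sha(A_I)$ is injective too.
\end{lemma}

\begin{proof}
Let $\xi\in\Sel_m(A)$. We first check that $\iota_*\xi$ is Kummer everywhere. For $v\in S$ this holds because $\iota:A\to A_I$ is defined over $K_v$. For $v\notin S\cup\{q\}$, the class is unramified and $A_I$ has good reduction. At $q$ the class $\xi$ is zero, since $q$ splits completely in $F$.

If $A_I(K)$ is finite, then $H^1(K,A_I[p^\infty])$ injects into $H^1(K,A_I)$. So both assertions follow if we show that $\xi=0$ whenever $\iota_*\xi$ dies in $H^1(K,A_I[p^\infty])$. Represent $\xi$ by a cocycle vanishing on $G_q$, and suppose that $\iota\xi(g)=gP-P$ with $P\in A_I[p^\infty]$. Then $G_q$ fixes $P$. Some element of inertia at $q$ acts on $A_I[p^\infty]=\Lambda_I\otimes W$ as $t$. Hence $P\in A_I[t-1]=\iota(A[m])$, and $\xi$ is a coboundary.
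\end{proof}

\begin{lemma}\label{lem:nsd}
If $\chi$ is adapted and $1\notin I$, then $V_pA_I$ has no self-dual constituent.
\end{lemma}

\begin{proof}
Let $\tau$ be an element of inertia at $q$ with $\chi(\tau)=1$. It acts on $V_pA_I$ as $t$, which commutes with $G_K$. So it acts on a constituent $U$ by a scalar $\zeta$, which is a root of $h_I$ and therefore has order at least $p^2$. Since $\epsilon(\tau)=1$, it acts on $U^*$ by $\zeta^{-1}\neq\zeta$.
\end{proof}

\section{Choosing a Frobenius element}\label{sec:frob}

We keep the notation of Section~\ref{subsec:aux} and fix a generator of $\Z_p(1)$. In this section we find the element of $G_S$ that the Frobenius at $q$ will approximate.

\begin{proposition}\label{prop:gamma}
Suppose that $V$ has no self-dual constituent. There exist $\gamma\in G_S$, cocycles $x_1,\dots,x_r:G_S\to T$ and cochains $z_{ij}:G_S\to\Z_p(1)$ such that
\begin{enumerate}
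\item[(a)] $\gamma$ fixes $FK_\infty$, and $\gamma-1$ is invertible on $V$;
\item[(b)] the classes of the $x_i$ lie in $\mathfrak S$ and form a basis of $H^1_f(K,V)$, and $x_i(\gamma)=0$;
\item[(c)] $dz_{ij}=x_i\cup x_j$, and $\det\bigl(z_{ij}(\gamma)\bigr)\neq0$.
\end{enumerate}
\end{proposition}

The proof has four steps. Conditions (b) and (c) are empty if $r=0$.

\subsection*{Step 1. Find an element satisfying (a)}

Let $\Gamma\supset\Gamma_\infty$ be the subgroups of $G_S$ fixing $K(\mu_{p^\infty})$ and $K_\infty$. As $\det\rho=\epsilon^{\dim A}$, the Lie algebra $\mathfrak h$ of $\rho(\Gamma)$ is the trace zero part of $\mathfrak g$. By the theorems of Bogomolov and Sen, $\mathfrak h\otimes\C_p$ contains the invertible operator $2\Theta-1$. The determinant is therefore not identically zero on $\mathfrak h$, so $\mathfrak h$ contains an invertible element $\theta$. The elements $\exp(p^n\theta)$, for large $n$, show that every open subgroup of $\rho(\Gamma)$ contains an element without the eigenvalue $1$.

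By Kummer theory $\Gamma/\Gamma_\infty$ embeds in $\Hom(\mathcal O_S^\times,\Z_p(1))$. It is thus a finitely generated $\Z_p$-module on which conjugation by $g\in G_S$ is multiplication by $\epsilon(g)$. Choose $g$ such that $\rho(g)$ is a homothety $u$ with $u^2\neq1$. The Weil pairing gives $\epsilon(g)=u^2$. Conjugation by $g$ is trivial on $\rho(\Gamma)/\rho(\Gamma_\infty)$, so this quotient is killed by $u^2-1$ and is finite. Hence the image of $\Gal(K_S/FK_\infty)$ is open in $\rho(\Gamma)$, and some $\gamma_0$ satisfies (a).

\subsection*{Step 2. Choose the cochains}

Take cocycles $x_i:G_S\to T$ whose classes lie in $\mathfrak S$ and form a basis of $X:=H^1_f(K,V)$. Subtract from $x_i$ the coboundary of $(\gamma_0-1)^{-1}x_i(\gamma_0)$ and multiply by a large power of $p$. Then (b) holds for $\gamma_0$.

The class of $x_i\cup x_j$ modulo $p^n$ is locally trivial, because both factors are Kummer. The map $H^2(G_S,\mu_{p^n})\to\bigoplus_{v\in S}\Br(K_v)$ is injective since $\mathcal O_S$ has trivial class group, and $H^2(G_S,\Z_p(1))=\varprojlim H^2(G_S,\mu_{p^n})$ \cite[\S\S2.7, 8.3]{NSW}. So there are cochains $z_{ij}$ with $dz_{ij}=x_i\cup x_j$, that is,
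\begin{equation}\label{eq:z}
z_{ij}(gg')=z_{ij}(g)+\epsilon(g)z_{ij}(g')-\langle x_i(g),gx_j(g')\rangle .
\end{equation}
Write $Z(g)$ for the matrix $(z_{ij}(g))$.

\subsection*{Step 3. Find a product of commutators with nonzero determinant}

Let $\Delta=\ker\rho\cap\Gal(K_S/F)$. This is a normal subgroup of $G_S$ contained in $\Gamma$. A class $x\in H^1(G_S,V_\E)$ restricts to a $G_S$-equivariant homomorphism $\Delta\to V_\E$, and this restriction determines $x$. Indeed, $G_S/\Delta$ is an extension of $\rho(G_S)$ by a finite group, and $\rho(G_S)$ contains a nontrivial homothety, so $H^1(G_S/\Delta,V_\E)=0$.

The $x_i$ vanish on the commutator subgroup $[\Delta,\Delta]$, so $Z$ is additive on that subgroup by \eqref{eq:z}. For $a,b\in\Delta$, applying \eqref{eq:z} to $ab=[a,b]\,ba$ gives
\[
z_{ij}([a,b])=\langle x_i(b),x_j(a)\rangle-\langle x_i(a),x_j(b)\rangle .
\]
For linear maps $\alpha,\alpha':X_\E\to V_\E$, define a bilinear form on $X_\E$ by
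\[
\beta_{\alpha,\alpha'}(x,y)=\langle\alpha x,\alpha'y\rangle-\langle\alpha'x,\alpha y\rangle .
\]
Let $\mathcal A$ be the $\E$-span of the evaluation maps $x\mapsto x(a)$, for $a\in\Delta$. By bilinearity, the $\E$-span of $Z([\Delta,\Delta])$ contains the matrix of $\beta_{\alpha,\alpha'}$ for all $\alpha,\alpha'\in\mathcal A$. We show that some sum of these forms is nondegenerate.

Write $V_\E=\bigoplus_UU\otimes M_U$, the sum being over the distinct constituents. Then $X_\E=\bigoplus_UX_U\otimes M_U$ with $X_U=H^1_f(K,U)$, and $\mathcal A$ is a $G_S$-submodule of the semisimple module $\bigoplus_U\Hom(X_U,U)$. If it were proper, it would be killed by a nonzero equivariant map from this module to some $U$. By Schur's lemma such a map is evaluation at a nonzero $x\in X_U$. This $x$ would vanish on $\Delta$, which is impossible. So $\mathcal A=\bigoplus_U\Hom(X_U,U)$.

By hypothesis the constituents fall into pairs $\{U,U^*\}$ with $U\not\cong U^*$. The Weil pairing between $U\otimes M_U$ and $U^*\otimes M_{U^*}$ is the tensor product of the canonical pairing on $U\times U^*$ and a perfect pairing on $M_U\times M_{U^*}$. Choose $u\in U$ and $u'\in U^*$ that pair to $1$. By Lemma~\ref{lem:dim}, the dual spaces of $X_U$ and $X_{U^*}$ have bases $f_1,\dots,f_d$ and $f'_1,\dots,f'_d$ of the same length. Put $\alpha_i=f_i(\cdot)u$ and $\alpha_i'=f'_i(\cdot)u'$, which lie in $\mathcal A$. The form $\sum_i\beta_{\alpha_i,\alpha_i'}$ pairs $X_U\otimes M_U$ perfectly with $X_{U^*}\otimes M_{U^*}$, in either order, and vanishes on all other pairs of summands. Summing over the pairs $\{U,U^*\}$ gives a nondegenerate form.

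An additive subgroup of a vector space in characteristic zero is Zariski dense in its span. Hence there is $\kappa\in[\Delta,\Delta]$ with $\det Z(\kappa)\neq0$.

\subsection*{Step 4. Correct $\gamma_0$}

The element $\kappa$ acts trivially on $V$ and fixes $F$. It also fixes $K_\infty$, because $\Gamma/\Gamma_\infty$ is abelian. Since $x_i(\kappa)=0$, the element $\gamma=\gamma_0\kappa^n$ satisfies (a) and (b) for every integer $n$. By \eqref{eq:z} we have $Z(\gamma)=Z(\gamma_0)+nZ(\kappa)$, whose determinant is nonzero for all but finitely many $n$. This proves Proposition~\ref{prop:gamma}. \qed

\section{Twists with finite Selmer group}\label{sec:layers}

This section is devoted to the following result.

\begin{proposition}\label{prop:layers}
Suppose that $V$ has no self-dual constituent. There are a character $\chi:G_K\to\Z/p^N\Z$ adapted to $(A,p^k)$ and a set $I\subset\{1,\dots,N\}$ with $\#I=k$ such that $\Sel_{p^\infty}(A_I)$ is finite.
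\end{proposition}

\subsection{The choice of the character}

Take $\gamma$, $x_i$ and $z_{ij}$ from Proposition~\ref{prop:gamma}. For a row vector $a\in(\Q_p/\Z_p)^r$, let $x_a$ be the $W$-valued cocycle $\sum a_ix_i$. The following four groups are finite:
\begin{itemize}
\item the kernel and the cokernel of the map $(\Q_p/\Z_p)^r\to\Sel_{p^\infty}(A)$, $a\mapsto[x_a]$;
\item the group $W^\gamma$ of fixed points of $\gamma$, which contains $W^{G_K}$;
\item the group of $a\in(\Q_p/\Z_p)^r$ with $aZ(\gamma)=0$.
\end{itemize}
Let $p^c$ bound their orders. Choose $e\geq 1$, and then define $n$ and $N$, by
\begin{equation}\label{eq:constants}
p^e>p^{2c}\cdot\#\Sel_{p^\infty}(A)[p^{3c}],\qquad n=2e+2c,\qquad N=n+k .
\end{equation}

Let $G'\subset G_S$ be an open normal subgroup that fixes $FK_N$, acts trivially on $T/p^nT$, and is so small that the $x_i$ and $z_{ij}$ are constant modulo $p^n$ on its cosets. By the Chebotarev theorem there is a prime $q\notin S$ with a Frobenius element $\varphi\in\gamma G'$. Let $G_q$ be the corresponding decomposition group. The prime $q$ splits completely in $FK_N$, so Lemma~\ref{lem:cft} gives an adapted character $\chi:G_K\to\Z/p^N\Z$ ramified at $q$. Put $\Sigma=S\cup\{q\}$.

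The groups $W^\varphi$ and $W^\gamma$ have the same $p^n$-torsion, and $n>c$, so they are equal. Let $\Sel^q\subset H^1(K,W)$ be the group of classes that are Kummer at all $v\neq q$. Then \eqref{eq:local} gives
\begin{equation}\label{eq:index}
[\Sel^q:\Sel_{p^\infty}(A)]\le p^c .
\end{equation}

\subsection{A reciprocity law}

\begin{lemma}\label{lem:recip}
Let $a\in(\Q_p/\Z_p)^r$ with $p^na=0$. Suppose that $y:G_\Sigma\to A[p^n]$ is a cochain with $dy=-\chi\cup x_a$, and that for each $v\in S$ the cocycle $y|_{G_v}$ is Kummer. Then $aZ(\gamma)=0$.
\end{lemma}

\begin{proof}
Fix $j$ and put $w=\sum_ia_iz_{ij}$. This is a $\mu_{p^n}$-valued cochain with $dw=x_a\cup x_j$. Both $y\cup x_j$ and $\chi\cup w$ have coboundary $-\chi\cup x_a\cup x_j$, so
\[
\omega=y\cup x_j-\chi\cup w
\]
is a $2$-cocycle on $G_\Sigma$ with values in $\mu_{p^n}$. Its local invariants sum to zero. For $v\notin\Sigma$ the invariant vanishes because $\omega$ is unramified. For $v\in S$ it vanishes because $\chi|_{G_v}=0$ and both $y$ and $x_j$ are Kummer. So $\omega$ is trivial at $q$ as well.

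The image of $G_q$ in $G_S$ is topologically generated by $\varphi$, and $x_i(\varphi)\equiv x_i(\gamma)=0$ modulo $p^n$. Hence all the $x_i$ vanish modulo $p^n$ on $G_q$. On that group we therefore have $\omega=-\chi\cup w$, and $w$ is an unramified homomorphism to $\mu_{p^n}\subset K_q$ with $w(\varphi)=\sum_ia_iz_{ij}(\gamma)$. By Kummer theory $w$ corresponds to a unit $u\in\mathcal O_q^\times$ modulo $p^n$-th powers. Up to sign, the invariant of $\chi\cup w$ is the value of $\chi$ modulo $p^n$ on the Artin symbol of $u$. Since $\chi$ is surjective on inertia, this value induces an isomorphism $\mathcal O_q^\times/(\mathcal O_q^\times)^{p^n}\to\Z/p^n\Z$. So $u$ is a $p^n$-th power, and $w(\varphi)=0$.
\end{proof}

\subsection{Counting the layers with infinite Selmer group}

\begin{proof}[Proof of Proposition~\ref{prop:layers}]
We show that $\Sel_{p^\infty}(A_{\{i\}})$ is infinite for fewer than $e$ indices $i$. As $N\ge e+k$, we may then take for $I$ any $k$ of the other indices.

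Suppose instead that $J$ is a set of $e$ such indices. Let $D$ be the maximal divisible subgroup of $\Sel_{p^\infty}(A_J)$. We bound $\#D[t-1]$ from below and from above.

\emph{Lower bound.} The Pontryagin dual $Y$ of $D$ is a finitely generated module over $R=\Lambda_J\otimes\Z_p$. By the choice of $J$, the module $Y\otimes\Q_p$ has a nonzero component at each factor of $R\otimes\Q_p=\prod_{i\in J}\Q_p(\mu_{p^i})$. So $Y$ is faithful, and its zeroth Fitting ideal is zero. The Fitting ideal of $Y/(t-1)Y$ over $R/(t-1)=\Z/p^e\Z$ is then zero too. That ideal is generated by $\#\bigl(Y/(t-1)Y\bigr)=\#D[t-1]$, so
\begin{equation}\label{eq:lower}
\#D[t-1]\ge p^e .
\end{equation}

\emph{Upper bound.} Let $\eta\in D[t-1]$. As $D$ is divisible and $t-1$ divides $p^e$ in $R$, we can write $\eta=(t-1)\eta'$ with $\eta'\in D$. The class $\eta'\in H^1(G_\Sigma,A_J[p^\infty])$ is killed by the isogeny $(t-1)^2$, so it is represented by a cocycle $\xi:G_\Sigma\to A_J[(t-1)^2]$. With $\ell$ and $\iota$ as in Section~\ref{subsec:twists} for the set $J$, put
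\[
s=\ell\circ(t-1)\xi:G_\Sigma\to A[p^e],\qquad s'=\ell\circ\xi:G_\Sigma\to A[p^{2e}].
\]
By \eqref{eq:iota}, $s$ is a cocycle and $\iota_*[s]=\eta$. On $A_J[(t-1)^2]$ we have $t^{\chi(g)}=1+\chi(g)(t-1)$. Applying $\ell$ to the cocycle relation for $\xi$ therefore gives $s'(gg')=s'(g)+gs'(g')+\chi(g)\,gs(g')$, that is,
\[
ds'=-\chi\cup s .
\]
For $v\in S$ the homomorphism $\ell:A_J\to A$ is defined over $K_v$ and $\xi$ dies in $H^1(K_v,A_J)$, so $s$ and $s'$ are Kummer at $v$. As $s$ is unramified outside $\Sigma$, its image in $H^1(K,W)$ lies in $\Sel^q$.

By \eqref{eq:index} and the choice of $c$, we can write
\[
p^{2c}s=x_a+dP\qquad\text{with } a\in(\Q_p/\Z_p)^r,\ P\in W .
\]
Since $p^es=0$, the cocycle $x_{p^ea}$ is a coboundary, and so $p^{e+c}a=0$. Then $p^{e+c}P\in W^{G_K}$, and so $p^{e+2c}P=0$. Thus
\[
y=p^{2c}s'-\chi\cup P
\]
is a well-defined cochain with values in $A[p^n]$. It satisfies $dy=-\chi\cup(p^{2c}s-dP)=-\chi\cup x_a$, and it agrees with $p^{2c}s'$ on $G_v$ for $v\in S$. Lemma~\ref{lem:recip} gives $aZ(\gamma)=0$, whence $p^ca=0$. So the image of $s$ in $H^1(K,W)$ lies in $\Sel^q[p^{3c}]$.

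The kernel of $H^1(K,A[p^e])\to H^1(K,W)$ has order at most $\#W^{G_K}\le p^c$. As $\eta$ is determined by $[s]$, we conclude from \eqref{eq:index} and \eqref{eq:constants} that
\[
\#D[t-1]\le p^c\cdot\#\Sel^q[p^{3c}]\le p^{2c}\cdot\#\Sel_{p^\infty}(A)[p^{3c}]<p^e .
\]
This contradicts \eqref{eq:lower}.
\end{proof}

\section{Visibility of Mordell--Weil groups}\label{sec:stein}

\begin{proof}[Proof of Theorem~\ref{thm:stein}]
We may assume that $A\ne0$ and $m>1$.

(1) Suppose first that $m=p^k$. By Lemma~\ref{lem:cft} there is a character $G_K\to\Z/p^{k+1}\Z$ adapted to $(A,m)$. Let $A'=A_{\{2,\dots,k+1\}}$ be the corresponding twist. By Lemma~\ref{lem:nsd}, Proposition~\ref{prop:layers} applies to $A'$, with $S$ and $F$ chosen afresh for $A'$. It yields a twist $C=A'_I$ with $\#I=k$ and $\Sel_{p^\infty}(C)$ finite. By Lemma~\ref{lem:transfer}, the embeddings $A[m]\hookrightarrow A'[m]\hookrightarrow C$ induce injections
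\[
\Sel_m(A)\hookrightarrow\Sel_m(A')\hookrightarrow\Sha(C).
\]
For general $m$, take the product of the varieties obtained for the prime powers exactly dividing $m$.

(2) Let $\iota:A[m]\hookrightarrow C$ be the embedding just constructed, and put
\[
B=(A\times C)/\{(P,-\iota P):P\in A[m]\}.
\]
The map $(P,Q)\mapsto mP$ gives an exact sequence $0\to C\to B\to A\to0$, which is the pushout of $0\to A[m]\to A\to A\to0$ along $\iota$. Its connecting map is therefore the composite
\[
A(K)\to A(K)/mA(K)\hookrightarrow\Sel_m(A)\hookrightarrow\Sha(C).
\]
The kernel of this map, which is the image of $B(K)$, equals $mA(K)$.

Finally let $K=\Q$ and let $A$ be modular. The variety $B$ is isogenous to $A\times C$, and $C$ is obtained from $A$ by tensoring with lattices on which $G_\Q$ acts through an abelian group. So every constituent of a Tate module of $B$ is a Dirichlet twist of the representation attached to a newform of weight $2$, and is thus itself attached to such a newform. By Faltings, $B$ is isogenous to a product of newform quotients $A_f$. If $f$ has level $N_f\mid N$, the multiplicity of $A_f$ in $J_1(N)$ is the number of divisors of $N/N_f$. Hence $B$ is a quotient of $J_1(N)$ for sufficiently divisible $N$.
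\end{proof}

\section{Every finite subgroup is a visible subgroup}\label{sec:exact}

The remaining results follow by applying Theorem~\ref{thm:stein} twice: once to kill all of $H_1$ in a variety of rank zero, and once to restore the classes that should survive.

\begin{proof}[Proof of Theorem~\ref{thm:module}]
Let $m$ be the exponent of $M$. Choose cocycles $\xi_1,\dots,\xi_d$ whose classes generate $H_0$, and let $M'=M\oplus(\Z/m\Z)^d$ with the action
\[
g\cdot\bigl(x,(a_i)\bigr)=\Bigl(gx+\sum a_i\xi_i(g),(a_i)\Bigr).
\]
The kernel of $H^1(K,M)\to H^1(K,M')$ is $H_0$. Replacing $M$ by $M'$ and $H_1$ by its image, we may assume that $H_0=0$.

Let $E/K$ be any elliptic curve. Choose a finite extension $L/K$ such that $G_L$ acts trivially on $M$ and $E[m]$, and $H_1$ restricts to zero over $L$. An embedding of abelian groups $M\hookrightarrow E[m]^b$ induces a $G_K$-equivariant embedding $M\hookrightarrow A_0[m]$, where $A_0=\Res_{L/K}E_L^b$. By Shapiro's lemma, $H_1$ dies in $H^1(K,A_0[m])$. Theorem~\ref{thm:stein}(1) embeds $A_0[m]$ in an abelian variety $C_0$ of rank zero. Put $A_1=C_0/M$, and let $\delta:A_1(K)\to H^1(K,M)$ be the connecting map. Since $H_1$ dies in $H^1(K,C_0)$, we have $H_1\subset\delta(A_1(K))$.

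Now apply Theorem~\ref{thm:stein}(2) to $A_1$ and $m$. It gives a surjection $\pi:B_1\to A_1$, whose kernel $C_1$ is an abelian variety of rank zero, such that
\[
\pi(B_1(K))=mA_1(K),\qquad A_1(K)\subset\pi(B_1(K_v))\quad\text{for all }v.
\]
Let $C=C_0\times_{A_1}B_1$. It is an extension of $C_0$ by $C_1$, hence an abelian variety of rank zero. It also lies in an exact sequence
\[
0\to M\to C\to B_1\to0,
\]
whose connecting map is $\delta\circ\pi$, over $K$ and over each $K_v$. So the kernel of $H^1(K,M)\to H^1(K,C)$ is $\delta(mA_1(K))=0$. A class $\delta(P)\in H_1$ dies in every $H^1(K_v,C)$, because $P$ lifts to $B_1(K_v)$.

If $M$ is a $p$-group, then $m$ is a power of $p$, and $C_0$ and $C_1$ may be taken to have finite $p^\infty$-Selmer groups. The same is then true of $C$, which is isogenous to $C_0\times C_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $m$ kill $H$, and let $H_0\subset H^1(K,A[m])$ be the preimage of $H$. It surjects onto $H$, and it is finite by the weak Mordell--Weil theorem. Theorem~\ref{thm:module} gives $\iota:A[m]\hookrightarrow C$, with $C$ of rank zero, such that the connecting map $(C/A[m])(K)\to H^1(K,A[m])$ has image $H_0$. Put $B=(A\times C)/\{(P,-\iota P):P\in A[m]\}$. The sequence
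\[
0\to A\to B\to C/A[m]\to0
\]
is the pushout of $0\to A[m]\to C\to C/A[m]\to0$ along $A[m]\hookrightarrow A$. So $\Vis_BH^1(K,A)$ is the image of $H_0$ in $H^1(K,A)$, which is $H$. The quotient $B/A$ is isogenous to $C$ and has rank zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cat}]
Take $B$ from Theorem~\ref{thm:exact} with $H=\langle\sigma\rangle$. Among the abelian subvarieties of $B$ that contain $A$ and visualize $\sigma$, let $B_0$ have least dimension. Then $B_0$ is a minimal object, it has the same rank as $A$, and
\[
\langle\sigma\rangle\subset\Vis_{B_0}H^1(K,A)\subset\Vis_BH^1(K,A)=\langle\sigma\rangle .
\]
So $B_0$ lies in $\V(A/K,n)$ only if $\Sha(A)[n]=\langle\sigma\rangle$. In that case the two categories coincide by definition.
\end{proof}

Visualizing $\Sha(A)$ in $B$ may create new elements of $\Sha(B)$, which can be visualized in their turn. This suggests an analogue of the class field tower problem, which our method does not settle.

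\begin{question}
If $\Sha(A)[p^\infty]$ is finite, is there an abelian variety $B\supset A$ over $K$ with $\Sha(B)[p]=0$?
\end{question}

\begin{thebibliography}{MRS07}

\bibitem[AS02]{AS} A. Agashe and W. Stein, \emph{Visibility of Shafarevich--Tate groups of abelian varieties}, J. Number Theory \textbf{97} (2002), 171--185.

\bibitem[BCC26]{BCC} B. S. Banwait, J. Caro and S. Chidambaram, \emph{On the Visibility category of the Shafarevich--Tate group}, arXiv:2601.21519.

\bibitem[BK90]{BK} S. Bloch and K. Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 333--400.

\bibitem[Bog80]{Bogomolov} F. Bogomolov, \emph{Sur l'alg\'ebricit\'e des repr\'esentations $\ell$-adiques}, C. R. Acad. Sci. Paris \textbf{290} (1980), 701--703.

\bibitem[BT26]{BT} A. Burungale and Y. Tian, \emph{Notes on the $p$-converse to the Gross--Zagier and Kolyvagin theorem for odd $p$, as announced by OpenAI}, arXiv:2612.09147.

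\bibitem[CM00]{CM} J. Cremona and B. Mazur, \emph{Visualizing elements in the Shafarevich--Tate group}, Experiment. Math. \textbf{9} (2000), 13--28.

\bibitem[Fal83]{Faltings} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[FP94]{FPR} J.-M. Fontaine and B. Perrin-Riou, \emph{Autour des conjectures de Bloch et Kato: cohomologie galoisienne et valeurs de fonctions $L$}, Motives, Proc. Sympos. Pure Math. \textbf{55}, Part 1, 1994, 599--706.

\bibitem[Maz99]{Mazur} B. Mazur, \emph{Visualizing elements of order three in the Shafarevich--Tate group}, Asian J. Math. \textbf{3} (1999), 221--232.

\bibitem[MR18]{MR} B. Mazur and K. Rubin, \emph{Diophantine stability}, with an appendix by M. Larsen, Amer. J. Math. \textbf{140} (2018), 571--616.

\bibitem[MRS07]{MRS} B. Mazur, K. Rubin and A. Silverberg, \emph{Twisting commutative algebraic groups}, J. Algebra \textbf{314} (2007), 419--438.

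\bibitem[MT87]{MT} B. Mazur and J. Tate, \emph{Refined conjectures of the ``Birch and Swinnerton-Dyer type''}, Duke Math. J. \textbf{54} (1987), 711--750.

\bibitem[Mil06]{Milne} J. S. Milne, \emph{Arithmetic Duality Theorems}, 2nd ed., BookSurge, 2006.

\bibitem[NSW08]{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of Number Fields}, 2nd ed., Springer, 2008.

\bibitem[Ope26]{OA} OpenAI, \emph{The Selmer converse for elliptic curves at every prime}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem[Sen73]{Sen} S. Sen, \emph{Lie algebras of Galois groups arising from Hodge--Tate modules}, Ann. of Math. \textbf{97} (1973), 160--170.

\bibitem[Ste04]{Stein04} W. Stein, \emph{Shafarevich--Tate groups of nonsquare order}, Modular Curves and Abelian Varieties, Progr. Math. \textbf{224}, Birkh\"auser, 2004, 277--289.

\bibitem[Ste07]{Stein07} W. Stein, \emph{Visibility of Mordell--Weil groups}, Doc. Math. \textbf{12} (2007), 587--606.

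\end{thebibliography}

\end{document}
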